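\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\title{Implementable Allocations and Optimal Welfare\\ in Diffusion Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion auction must induce buyers both to bid truthfully and to invite their neighbors. Li, Hao and Zhao characterized the deterministic single-item auctions that do so, through joint conditions on allocations and payments. Optimal payments have since been found for two monotonic classes of allocations. We give a necessary and sufficient condition for implementability on the allocation alone, for randomized multi-item auctions over any convex valuation domain. For every implementable allocation we determine the revenue-optimal payments and decide whether a deficit can be avoided. We then use this characterization to find the welfare cost of budget balance. For one item and values in $[1,H]$, the best approximation ratio of an incentive-compatible, individually rational and weakly budget-balanced diffusion auction is $(1+o(1))\ln H/\ln\ln H$. Allocations outside the two monotonic classes are needed to reach it: within either class the best ratio is $\Theta(\log H)$, and for deterministic auctions it is exactly $\sqrt H$.
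\end{abstract}

\section{Introduction}
A seller in a social network usually knows only a few of her potential buyers. The others can be reached only through invitations, and a bidder has little reason to invite her own competitors. An ordinary auction may therefore never reach the buyer who values the goods most.

\emph{Diffusion auctions}, introduced by Li et al.~\cite{li17}, make it a dominant strategy to bid truthfully and invite all neighbors. Li, Hao and Zhao~\cite{lhz} characterized incentive-compatibility (IC) for deterministic single-item diffusion auctions. They also found the optimal payments when inviting more neighbors never helps a buyer to win. Bhattacharya et al.~\cite{bddn} extended the characterization to randomized single-item auctions. Both characterizations constrain the allocation and the payments together. Guo et al.~\cite{guo} studied conditions on the allocation alone. For deterministic single-parameter auctions they obtained two sufficient conditions, invitation-depressed and invitation-promoted monotonicity, with optimal payments for each.

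Less is known about welfare. An IC and individually rational (IR) auction cannot be efficient without a deficit~\cite{tkty,lhz}, and a deterministic one cannot even guarantee a constant fraction of the optimum~\cite{li22}. Takanashi et al.~\cite{tkty} obtain a constant fraction with a deficit linear in the number $n$ of buyers. The recent randomized mechanism of Zhang et al.~\cite{pdm} has no deficit, but its welfare guarantee is not a constant multiplicative one. With value bound $H$, on a path of two buyers with values $1$ and $\sqrt H$, its expected welfare is at most $2$.

We characterize all implementable allocations, allowing lotteries, many items and multidimensional valuations, and we find the optimal payments for each (Theorems~\ref{ic} and~\ref{impl}). This also characterizes the allocations that can be implemented without a deficit. We then optimize welfare over that set. For one item and values in $[1,H]$, the optimal ratio is $(1+o(1))\ln H/\ln\ln H$ (Theorem~\ref{welfare}). The upper bound is attained in polynomial time on every digraph. The lower bound holds on paths, even if a deficit of $o(n)$ is allowed. Neither of the two monotonic classes attains this ratio, even with randomization (Theorem~\ref{limits}).

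Our characterization builds on Myerson's lemma~\cite{myerson}, Rochet's cycle monotonicity~\cite{rochet} and revenue equivalence~\cite{km}. Computing payments as path lengths is a standard technique~\cite{gmv}, also when misreports are restricted~\cite{appv}. Given these tools the proofs of the characterization are short, and most of the work lies in the welfare bounds. Our auction borrows the distance order of~\cite{tkty}, and it follows~\cite{li17,zzz} in favoring the first buyer who beats everyone reachable without her. Random geometric reserve prices and the reserve $\sqrt H$ are familiar from online search~\cite{efkt}. The new ingredient is a bonus probability of winning, which invitations first unlock and then make more expensive.

Section~2 sets up the model. Sections~3 and~4 characterize IC auctions and implementable allocations. Section~5 determines the optimal welfare ratio, and Section~6 compares it with what the earlier classes achieve.

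\section{Preliminaries}
There are a seller $s$ and $n$ buyers. A buyer receives one of $d$ nonempty bundles, or nothing. The \emph{type} of buyer $i$ is $t_i=(v_i,r_i)$. The vector $v_i$ lists her values for the bundles and lies in a nonempty convex set $V_i\subseteq\mathbb R_{\ge0}^d$. The set $r_i$ of her neighbors can be any set of other buyers. She may report any $(v_i',r_i')$ with $v_i'\in V_i$ and $r_i'\subseteq r_i$.

A profile $\mathbf t$ consists of the reports and the seller's neighbor set. It defines a digraph with an edge from each agent to every buyer she invites. The buyers reachable from $s$ are the \emph{participants}.

\begin{defn}
A diffusion auction $(\pi,x)$ assigns to each buyer $i$ a vector $\pi_i(\mathbf t)\in[0,1]^d$ of probabilities of receiving the bundles, and an expected payment $x_i(\mathbf t)\in\mathbb R$. Non-participants receive and pay nothing, and their reports are ignored.
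\end{defn}

The allocation policy $\pi$ may be subject to any supply constraint. For a single item, $d=1$ and $\sum_i\pi_i\le1$. The \emph{welfare} is $W=\sum_i v_i\cdot\pi_i$ and the \emph{revenue} is $Rev=\sum_i x_i$.

Whether $i$ participates does not depend on her report. When discussing one buyer $i$, we fix the rest $\mathbf t_{-i}$ of a profile in which she participates. We then write $\pi_i(v,r)$ and $x_i(v,r)$, and we let $u_i(v,r)=v\cdot\pi_i(v,r)-x_i(v,r)$ be her truthful utility. Conditions written in this notation are required for all such $i$ and $\mathbf t_{-i}$.

\begin{defn}
An auction is incentive-compatible (IC) if $u_i(v,r)\ge v\cdot\pi_i(v',r')-x_i(v',r')$ for all $v,v'\in V_i$ and $r'\subseteq r$. It is individually rational (IR) if $u_i(v,r)\ge0$ for all $v,r$. It is weakly budget-balanced (WBB) if $Rev\ge0$ at every profile.
\end{defn}

A policy $\pi$ is \emph{implementable} if $(\pi,x)$ is IC and IR for some $x$.

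\section{Incentive-Compatibility for General Valuations}
We start from the theory without diffusion. Let $V\subseteq\mathbb R^d$ and $f:V\to\mathbb R^d$. The map $f$ is \emph{cyclically monotone} if $\sum_{k<m}(v^{k+1}-v^k)\cdot f(v^k)\le0$ for every sequence $v^0,\dots,v^m=v^0$ in $V$. For $d=1$ this says that $f$ is nondecreasing. A \emph{potential} of $f$ is a function $U:V\to\mathbb R$ such that
\begin{equation}\label{pot}
U(v)\ge U(v')+(v-v')\cdot f(v')\qquad\text{for all }v,v'\in V.
\end{equation}

\begin{theorem}[\cite{rochet,km}]\label{classic}
(a) A map has a potential if and only if it is cyclically monotone. (b) If $V$ is convex, any two potentials of the map differ by a constant.
\end{theorem}

We derive three necessary conditions for IC and then show that together they suffice. Call $\pi$ cyclically monotone if every map $\pi_i(\cdot,r)$ is.

\begin{lemma}\label{l1}
If $(\pi,x)$ is IC, then $u_i(\cdot,r)$ is a potential of $\pi_i(\cdot,r)$. In particular, $\pi$ is cyclically monotone.
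\end{lemma}
\begin{proof}
For $r'=r$, the IC inequality is exactly~\eqref{pot}.
\end{proof}

Values and probabilities are nonnegative, so \eqref{pot} with $v'$ fixed shows that every potential of $\pi_i(\cdot,r)$ is bounded below. This allows the following normalization.

\begin{defn}[Rent, Base Payment and Reward]
Let $\pi$ be cyclically monotone. The rent $S_i(\cdot,r)$ is the potential of $\pi_i(\cdot,r)$ with infimum $0$. The base payment is $\beta_i(v,r)=v\cdot\pi_i(v,r)-S_i(v,r)$. The reward under a payment policy $x$ is $R_i=\beta_i-x_i$.
\end{defn}

Thus $u_i=S_i+R_i$. Base payments are nonnegative, since \eqref{pot} gives $S_i(v',r)\ge-\beta_i(v,r)$ for every $v'$. If $V_i$ is an interval with least point $v_0$, then $S_i(v,r)=\int_{v_0}^v\pi_i(z,r)\,dz$.

\begin{lemma}\label{l2}
If $(\pi,x)$ is IC, then the reward does not depend on the bid, so we may write it as $R_i(r)$.
\end{lemma}
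\begin{proof}
By Lemma~\ref{l1}, $R_i(\cdot,r)$ is the difference of two potentials of the same map. Apply Theorem~\ref{classic}(b).
\end{proof}

The next quantity measures how much rent an invitation can cost. It depends only on $\pi$.

\begin{defn}[Diffusion Loss]
For $r'\subseteq r$, let $\delta_i(r',r)=\sup_{v\in V_i}\,[S_i(v,r')-S_i(v,r)]$.
\end{defn}

Since $S_i(\cdot,r')\ge0$ and $\inf S_i(\cdot,r)=0$, the loss lies in $[0,\infty]$.

\begin{lemma}\label{l3}
If $(\pi,x)$ is IC, then $R_i(r)-R_i(r')\ge\delta_i(r',r)$ for all $r'\subseteq r$.
\end{lemma}
\begin{proof}
IC with $v'=v$ gives $S_i(v,r)+R_i(r)\ge S_i(v,r')+R_i(r')$ for every $v$.
\end{proof}

\begin{theorem}\label{ic}
A diffusion auction $(\pi,x)$ is IC if and only if the following hold:
\begin{itemize}\itemindent=1em
\item[P1:] $\pi$ is cyclically monotone;
\item[P2:] the rewards are bid-independent;
\item[P3:] $R_i(r)-R_i(r\setminus\{j\})\ge\delta_i(r\setminus\{j\},r)$ for all $r$ and $j\in r$.
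\end{itemize}
An IC auction is IR if and only if it satisfies P4: $R_i(\emptyset)\ge0$.
\end{theorem}
\begin{proof}
Lemmas~\ref{l1}--\ref{l3} give necessity. Assume P1--P3. Then $u_i(\cdot,r)=S_i(\cdot,r)+R_i(r)$ is a potential of $\pi_i(\cdot,r)$, and $u_i(v,r)\ge u_i(v,r\setminus\{j\})$. Removing the members of $r\setminus r'$ one at a time and then using~\eqref{pot}, we get
\[
u_i(v,r)\ge u_i(v,r')\ge v\cdot\pi_i(v',r')-x_i(v',r').
\]
So the auction is IC. Finally, $\inf_v u_i(v,r)=R_i(r)$, and $R_i(r)\ge R_i(\emptyset)$ by P3. Hence IR is equivalent to P4.
\end{proof}

For $d=1$ this is the characterization of~\cite{bddn}. Suppose in addition that $\pi$ is deterministic and $V_i=\mathbb R_{\ge0}$, and let $v_i^*(r)=\inf\{v:\pi_i(v,r)=1\}\in[0,\infty]$ be the critical bid. Then $S_i(v,r)=(v-v_i^*(r))^+$, and
\begin{equation}\label{crit}
\delta_i(r',r)=\begin{cases}(v_i^*(r)-v_i^*(r'))^+&\text{if }v_i^*(r')<\infty,\\ 0&\text{otherwise.}\end{cases}
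\end{equation}
A loser pays $-R_i(r)$ and a winner pays $v_i^*(r)-R_i(r)$. For finite critical bids, P3 says that both amounts are nonincreasing in $r$. This recovers the main theorem of~\cite{lhz}.

\section{Implementable Allocation and Optimal Payment}
We now eliminate the payments from Theorem~\ref{ic}. A \emph{chain to $r$} is a sequence $\emptyset=r^0\subset r^1\subset\dots\subset r^{|r|}=r$ that adds one neighbor at a time. P3 forces the reward to cover the losses along every chain, which suggests the definition
\[
R_i^*(r)=\max_{\text{chains to }r}\ \sum_{k=1}^{|r|}\delta_i(r^{k-1},r^k).
\]

\begin{theorem}\label{impl}
\begin{itemize}
\item[(a)] A policy $\pi$ is implementable if and only if it is cyclically monotone and all losses $\delta_i(r\setminus\{j\},r)$ are finite.
\item[(b)] In that case $x_i^*=\beta_i-R_i^*$ implements $\pi$, and every $x$ that implements $\pi$ satisfies $x_i\le x_i^*$ for every buyer and profile.
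\item[(c)] An implementable $\pi$ has a WBB implementation if and only if $\sum_iR_i^*\le\sum_i\beta_i$ at every profile, where the sums are over the participants.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose $x$ implements $\pi$. Then $\pi$ is cyclically monotone by P1, and the losses are finite by P3. Summing P3 along a chain and adding P4 gives $R_i\ge R_i^*$, that is, $x_i\le x_i^*$.

Conversely, suppose the conditions in (a) hold. Then $R_i^*$ is finite and bid-independent, and $R_i^*(\emptyset)=0$. Appending $r$ to a best chain to $r\setminus\{j\}$ proves P3. The payment $x_i^*(\mathbf t)$ is computed from profiles in which $i$ changes her bid or invites fewer neighbors. These have no additional participants, so $x^*$ ignores the reports of non-participants. By Theorem~\ref{ic}, $x^*$ implements $\pi$. This proves (a) and (b), and (c) follows from (b).
\end{proof}

If $V_i$ is bounded, then so are the rents, by~\eqref{pot}. Diffusion then places no further restriction on the allocation. For deterministic policies the restriction has a simple form, which holds even without convexity. Let $A_i(r)=\{\pi_i(v,r):v\in V_i\}$ be the set of outcomes that $i$ can obtain when she invites $r$, and let $\phi_i(v,r)=\max_{a\in A_i(r)}v\cdot a$.

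\begin{prop}\label{range}
Let the sets $V_i\subseteq\mathbb R^d_{\ge0}$ be nonempty but not necessarily convex. A deterministic policy is implementable if and only if it is cyclically monotone and $\sup_v[\phi_i(v,r')-\phi_i(v,r)]<\infty$ for all $r'\subseteq r$.

Suppose $V_i$ consists of monotone valuations on sets of items and contains all additive ones or all single-minded ones. Then the second condition says that every bundle obtainable with $r'$ is contained in a bundle obtainable with $r$.
\end{prop}
\begin{proof}
Let $U$ be any potential of $\pi_i(\cdot,r)$. By~\eqref{pot}, $v\cdot a-U(v)$ has the same value $P(a)$ for all $v$ with $\pi_i(v,r)=a$, and $U(v)=\max_{a\in A_i(r)}[v\cdot a-P(a)]$. As $A_i(r)$ is finite, $U-\phi_i(\cdot,r)$ is bounded.

Necessity now follows from Lemma~\ref{l1} and $u_i(\cdot,r')\le u_i(\cdot,r)$. For sufficiency, fix for each cyclically monotone map one potential with infimum $0$, and use it as the rent. The losses are then finite. The proof that $x^*$ implements $\pi$ did not use uniqueness of potentials, so it applies.

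For the last claim, containment gives $\phi_i(\cdot,r')\le\phi_i(\cdot,r)$. If containment fails for a bundle $B$, take the valuation $C\mapsto z|B\cap C|$ or $C\mapsto z\one[B\subseteq C]$. The gap is then at least $z$, which is arbitrary.
\end{proof}

Theorem~\ref{impl} and~\eqref{crit} settle the setting of~\cite{lhz,guo}.

\begin{corollary}
Let $d=1$ and $V_i=\mathbb R_{\ge0}$. A deterministic policy is implementable if and only if it is nondecreasing in each buyer's own bid and $v_i^*(r')<\infty$ implies $v_i^*(r)<\infty$ for $r'\subseteq r$. The optimal reward is the largest sum of the increases of the critical bid along a chain to $r_i$.
\end{corollary}

If $v_i^*$ is finite and nondecreasing in $r$, the reward telescopes to $v_i^*(r_i)-v_i^*(\emptyset)$, as in~\cite{lhz}. If $v_i^*$ is nonincreasing, which is the second class of~\cite{guo}, the reward is zero. In general the intermediate sets matter. For example, if $v_i^*(\{j\})=3$ and the other subsets of $\{j,k\}$ have critical bid $1$, then $R_i^*(\{j,k\})=2$.

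The finiteness condition cannot be omitted. A policy under which a designated buyer wins exactly when she invites nobody is monotonic in the sense of~\cite{lhz}, but it is not implementable.

\section{Budget Balance and Optimal Welfare}
From now on there is one item and $V_i=[1,H]$. Let $v_{\max}$ be the highest value of a participant. The \emph{ratio} of an auction is the least $\rho$ such that $W\ge v_{\max}/\rho$ at every profile with a participant. The \emph{optimal ratio} of a class of auctions is the supremum over $n$ of the infimum of the ratios of its $n$-buyer members.

\begin{theorem}\label{welfare}
As $H\to\infty$, the optimal ratio of IC, IR and WBB diffusion auctions is
\[
(1+o(1))\frac{\ln H}{\ln\ln H}.
\]
\end{theorem}

We first construct the auction. Few, widely spaced reserve prices can each be used with a large probability, but the buyer who meets the reserve may then have a value well below $v_{\max}$. We make up for this by giving her a bonus probability of winning. The bonus creates diffusion losses, so it must be offered in a way that leaves few buyers to be rewarded.

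Fix $\varepsilon\in(0,\frac12]$ and an integer $g\ge1$, and put
\[
L=\Big\lfloor\frac{\ln H}{\varepsilon}\Big\rfloor,\qquad
w=g+\Big\lceil\frac{2\ln(L+1)}{\varepsilon}\Big\rceil,\qquad
c=\frac{1-\varepsilon}{\lfloor L/g\rfloor+1},\qquad
q=\frac{\varepsilon}{w+1}.
\]
The \emph{level} of buyer $i$ is $\ell_i=\lfloor(\ln v_i)/\varepsilon\rfloor\in\{0,\dots,L\}$. With $p_\ell=e^{\varepsilon\ell}$, we have $\ell_i\ge\ell$ exactly when $v_i\ge p_\ell$. The multiples of $g$ in $\{0,\dots,L\}$ are the \emph{marked} levels. Let $Y$ be the highest level of a participant.

Order the participants by their distance from $s$, breaking ties by index, and write $j\prec i$ if $j$ comes first. Buyer $i$ \emph{dominates} a participant $j\ne i$ if every path from $s$ to $j$ passes through $i$. Let $O_i$ be the set of participants other than $i$ whom $i$ does not dominate, and put
\[
\tau_i=\max_{j\in O_i}\big(\ell_j+\one[j\prec i]\big),
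\]
with $\tau_i=0$ if $O_i=\emptyset$. A participant $i$ is a \emph{candidate} if $\ell_i\ge\tau_i$.

\begin{lemma}\label{struct}
\begin{itemize}
\item[(a)] The report of $i$ does not affect $\tau_i$, the set of buyers preceding $i$, or the set of candidates dominating $i$.
\item[(b)] Of any two candidates, one dominates the other. A candidate has a strictly lower level than every candidate she dominates. Some candidate $h$ has level $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A simple path to $i$ uses no edge leaving $i$, and a path from $s$ that uses such an edge is longer than the distance to $i$. Deleting all edges leaving $i$ therefore preserves the dominators of $i$ and the buyers preceding $i$. It also preserves $O_i$. So $\tau_i$ can be computed with $r_i=\emptyset$, and it does not involve $v_i$. Likewise, for a dominator $a$ of $i$, $\tau_a$ can be computed with $r_a=\emptyset$, and then $i$ does not participate.

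(b) Rank the participants by level, breaking ties in favor of the earlier one under $\prec$. Then $i$ is a candidate exactly when she outranks all of $O_i$. Hence the top-ranked participant is a candidate, and two candidates cannot each lie in the other's set $O$. If $a$ dominates $i$, then $a$ is strictly closer to $s$. So $a\prec i$ and $a\in O_i$, which gives $\tau_i\ge\ell_a+1$.
\end{proof}

Let $Y_i(r)$ be the highest level among the other participants when $i$ invites $r$, or $-1$ if there are none. It is nondecreasing in $r$. Call $r$ \emph{active} for $i$ if $Y_i(r)>\tau_i$, and put $\theta_i(r)=p_{\max\{\tau_i,\,Y_i(r)-w\}}$.

\begin{defn}[Ladder Auction]
A buyer's probability of winning is the sum of the following shares.
\begin{enumerate}
\item For each marked level $\mu\le Y$, a regular share $c$ goes to the candidate of lowest level among those with level at least $\mu$.
\item A bonus share $q$ goes to each participant $i$ such that $r_i$ is active and $v_i\ge\theta_i(r_i)$.
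\end{enumerate}
With the remaining probability the item is unsold. The payment policy is $x^*$ from Theorem~\ref{impl}.
\end{defn}

The regular shares total at most $1-\varepsilon$. Every recipient of a bonus is a candidate with level in $[Y-w,Y]$. By Lemma~\ref{struct}(b) there are at most $w+1$ of them, so the bonuses total at most $\varepsilon$. The allocation is thus feasible.

\begin{lemma}\label{pay}
The ladder allocation is implementable, and $\sum_i\beta_i\ge c\,e^{\varepsilon(Y-g)}$. The optimal reward is zero if $r$ is not active. Otherwise it is
\begin{equation}\label{reward}
R_i^*(r)=q\Big(\theta_i(r)-\min_{r'\subseteq r,\ r'\text{ active}}\theta_i(r')\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $M_i$ be the set of marked levels that exceed the level of every candidate dominating $i$. By Lemma~\ref{struct}(b),
\[
\pi_i(v,r)=c\sum_{\mu\in M_i}\one[v\ge p_{\max\{\tau_i,\mu\}}]+q\,\one[r\text{ active}]\,\one[v\ge\theta_i(r)].
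\]
By Lemma~\ref{struct}(a), $M_i$ and $\tau_i$ do not depend on $(v,r)$. So $\pi_i$ is nondecreasing in $v$, and its first term does not depend on $r$.

A step $\alpha\one[v\ge\theta]$ with $\theta\ge1$ contributes $\alpha(v-\theta)^+$ to the rent and $\alpha\theta\one[v\ge\theta]$ to the base payment. The highest marked level $\mu\le Y$ exceeds $Y-g$, and its share contributes at least $cp_\mu$. This proves the bound on $\sum_i\beta_i$.

Let $r'\subseteq r$. If $r'$ is not active, then $\delta_i(r',r)=0$. If $r'$ is active, then so is $r$, and $\theta_i(r')\le\theta_i(r)\le H$. In this case $\delta_i(r',r)=q(\theta_i(r)-\theta_i(r'))$. The losses are finite, so the policy is implementable. Along a chain they telescope from its first active set. Every subset of $r$ lies on some chain to $r$, which gives~\eqref{reward}.
\end{proof}

The next lemma is the reason for restricting the bonus to active sets. Its bounds do not depend on $n$.

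\begin{lemma}\label{few}
At most $L+1$ buyers have a positive reward, and each reward is at most $q\,e^{\varepsilon(Y-w)}$.
\end{lemma}
\begin{proof}
If $R_i^*(r_i)>0$, there is an active $r_i'\subseteq r_i$ with $\theta_i(r_i')<\theta_i(r_i)$. Hence
\begin{equation}\label{between}
\tau_i<Y_i(r_i')<Y_i(r_i)\le Y.
\end{equation}
Also $\theta_i(r_i)>p_{\tau_i}$, so $\theta_i(r_i)=p_{Y_i(r_i)-w}\le e^{\varepsilon(Y-w)}$. This bounds the reward.

Fix a simple path from $s$ to the buyer $h$ of Lemma~\ref{struct}(b). If $i\ne h$ is rewarded, then by~\eqref{between} $h$ is unreachable when $i$ invites only $r_i'$. So $i$ lies on the path.

Let $i$ and $i'$ be rewarded buyers other than $h$, with $i$ earlier on the path. When $i$ invites only $r_i'$, buyer $i'$ is unreachable too, because the part of the path from $i'$ to $h$ is intact. Some buyer $j$ of level $Y_i(r_i')$ is still reachable, necessarily by a path avoiding $i'$. That path also exists in the actual profile, so $j\in O_{i'}$ and
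\[
\tau_{i'}\ge\ell_j=Y_i(r_i')>\tau_i.
\]
The rewarded buyers other than $h$ therefore have distinct values of $\tau$. By~\eqref{between} these lie in $\{0,\dots,L-1\}$.
\end{proof}

\begin{prop}\label{upper}
The ladder auction is IC, IR and WBB, and its ratio is at most $\max\{e^\varepsilon/c,\ e^{\varepsilon g}/q\}$.
\end{prop}
\begin{proof}
IC and IR follow from Lemma~\ref{pay} and Theorem~\ref{impl}. The parameters satisfy $q\le\frac12$, $e^{\varepsilon(w-g)}\ge(L+1)^2$ and $c\ge\frac1{2(L+1)}$. By Lemmas~\ref{pay} and~\ref{few},
\[
\sum_iR_i^*\le(L+1)\,q\,e^{\varepsilon(Y-w)}\le\frac{e^{\varepsilon(Y-g)}}{2(L+1)}\le\sum_i\beta_i,
\]
so the auction is WBB.

Let $\mu$ be the highest marked level not above $Y$, and let $f$ receive its share. Note that $v_{\max}<p_{Y+1}\le p_{\mu+g}$. If $\ell_f=Y$, then $W\ge cp_Y\ge ce^{-\varepsilon}v_{\max}$. Otherwise $\tau_f\le\ell_f<Y=Y_f(r_f)$ and $\ell_f\ge\mu>Y-w$. So $f$ receives a bonus, and $W\ge qp_\mu\ge qe^{-\varepsilon g}v_{\max}$.
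\end{proof}

The auction runs in polynomial time. A simple path uses at most one edge leaving $i$, so $Y_i(r)=\max_{j\in r}Y_i(\{j\})$ for $r\ne\emptyset$. As $\emptyset$ is never active, the minimum in~\eqref{reward} is attained at a singleton.

IR and WBB can also be made to hold for every outcome of the lottery. Charge the winner $i$ the amount $\beta_i/\pi_i\le v_i$, and pass the fraction $R_j^*/\sum_k\beta_k$ of the money collected to each buyer $j$. The expected payments do not change.

We turn to the lower bound. The idea is to hide a few valuable buyers among many others, so that the seller cannot afford to reward them. Fix $z_1,\dots,z_k\in[1,H]$ and let $M=\lfloor n/k\rfloor\ge1$. Divide the path $s\to1\to\dots\to kM$ into $k$ consecutive segments of $M$ buyers. Choose a buyer $j_a$ from each segment $a$, uniformly and independently. Give $j_a$ the value $z_a$ and everyone else the value $1$. We call this the \emph{random path}.

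In this profile, let $R_a$ be the reward of $j_a$. Let $\pi_a(z)$ be her probability of winning if she bids $z$, and let $\pi_a^\emptyset(z)$ be the same probability if she also invites nobody. In an IC and IR auction, Lemma~\ref{l3} and P4 give
\begin{equation}\label{cut}
R_a+\int_1^v\pi_a(z)\,dz\ \ge\ \int_1^v\pi_a^\emptyset(z)\,dz\qquad\text{for all }v\in[1,H].
\end{equation}

\begin{lemma}\label{hide}
If an IC and IR auction always has $Rev\ge-D$, then $\E[R_a]\le(H+D)/M$ for each $a$.
\end{lemma}
\begin{proof}
Condition on the choices in the other segments. By P2, $R_a$ is the utility that $j_a$ would have with value $1$. So it is her utility in the profile where all of segment $a$ has value $1$, and this profile does not depend on $j_a$. In it the utilities are nonnegative and sum to $W-Rev\le H+D$. Average over the $M$ choices of $j_a$.
\end{proof}

\begin{prop}\label{lower}
Fix a sufficiently large $H$, and put $\lambda=\ln\ln H$, $K=\lambda^2\ln H$ and $k=\lfloor\ln H/\ln K\rfloor$. Consider IC and IR auctions for $n=1,2,\dots$ buyers, with ratios $\rho_n$ and with $Rev\ge-D_n$ at every profile. If $D_n=o(n)$, then $\liminf_n\rho_n\ge(1-1/\lambda)^2k$.
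\end{prop}
\begin{proof}
Since $k\le\ln H$, we need only consider those $n$ for which $\rho=\rho_n\le\ln H$. Use the random path with $z_a=K^a$. If $j_a$ bids $z$ and invites nobody, all other participants have values at most $K^{a-1}$. Hence $z/\rho\le z\pi_a^\emptyset(z)+K^{a-1}$. For $z\in[z_a/\lambda,z_a]$ this gives
\[
\pi_a^\emptyset(z)\ge\frac1\rho-\frac1{\lambda\ln H}\ge\frac{1-1/\lambda}{\rho}.
\]
Apply~\eqref{cut} with $v=z_a$. As $\pi_a$ is nondecreasing, we obtain $R_a+z_a\pi_a(z_a)\ge(1-1/\lambda)^2z_a/\rho$.

The numbers $\pi_a(z_a)$ are winning probabilities of distinct buyers in one profile, so they sum to at most $1$. Divide the last inequality by $z_a\ge1$, sum over $a$ and take expectations. By Lemma~\ref{hide},
\[
1+\frac{k(H+D_n)}{M}\ge\frac{(1-1/\lambda)^2k}{\rho}.
\]
The left side tends to $1$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{welfare}]
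The lower bound is Proposition~\ref{lower} with $D_n=0$, since $\ln K=\lambda+2\ln\lambda$. For the upper bound, use Proposition~\ref{upper} with $\varepsilon=1/\lambda$ and $g=\lfloor\lambda(\lambda-5\ln\lambda)\rfloor$. Then $e^\varepsilon/c=(1+o(1))(\ln H)/\lambda$. Also $w=O(\lambda^2)$, $1/q=O(\lambda^3)$ and $e^{\varepsilon g}\le(\ln H)/\lambda^5$. So $e^{\varepsilon g}/q=O((\ln H)/\lambda^2)$, which is of lower order.
\end{proof}

\section{Limits of Monotonic Allocation}
We extend the two classes of~\cite{guo} to lotteries. A policy is \emph{invitation-depressed} if $\pi_i(v,r)$ is nonincreasing in $r$, and \emph{invitation-promoted} if it is nondecreasing in $r$. The first class contains the monotonic policies of~\cite{lhz}. Borrowing a term from~\cite{fang}, we call an auction \emph{rewardless} if $x_i\ge0$ always. None of these classes can match the ladder auction.

\begin{theorem}\label{limits}
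Among IC, IR and WBB auctions, the optimal ratio is
\begin{itemize}
\item[(a)] exactly $\sqrt H$ for deterministic policies;
\item[(b)] $\Theta(\log H)$ for invitation-depressed policies;
\item[(c)] $\Theta(\log H)$ for invitation-promoted policies, and also for rewardless auctions.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Upper bounds.} For (b) and (c), draw a uniformly random power of two in $[1,H]$, and sell at that price to the first participant under $\prec$ whose bid meets it. By Lemma~\ref{struct}(a), a buyer's report does not affect the offer she faces. So the auction is IC, IR and rewardless, and its policy lies in both classes. Its ratio is at most $2(1+\log_2H)$.

For (a), give the item to the first participant who bids at least $\sqrt H$. If there is none, give it to the first participant $i_0$, who is determined by the seller's neighbor set. The ratio is at most $\sqrt H$. Use the payments $x^*$. Only $i_0$ can affect her own allocation by invitations, so only she can be rewarded. Her critical bid is $\sqrt H$ if another participant bids at least $\sqrt H$, and $1$ otherwise. In the first case her reward is at most $\sqrt H-1$ and the winner's base payment is $\sqrt H$. In the second case her reward is zero. So the auction is WBB.

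In the rest of the proof, suppose that ratio at most $\rho$ is attained within the class for every $n$.

\emph{Lower bound in (a).} If $\rho<\sqrt H$, choose $\rho<y<z_1<H/\rho$, and use the random path with $k=2$ and $z_2=H$. The welfare guarantee forces $\pi_1^\emptyset(z)=1$ for $z\ge y$ and $\pi_1(z)=0$ for $z\le z_1$. By~\eqref{cut}, $R_1\ge z_1-y$ always. For large $n$ this contradicts Lemma~\ref{hide}.

\emph{Lower bound in (b).} Use the random path with $k=\lfloor\log_2H\rfloor$, drawing each $z_a$ independently and uniformly from $[2^{a-1},2^a]$. Put $y_a=\pi_a^\emptyset(z_a)$. The function $\pi_a^\emptyset-\pi_a$ is nonnegative, and by~\eqref{cut} its integral is at most $R_a$. Neither this function nor $R_a$ depends on $z_a$, whose density is at most $1$. So $\E[y_a]\le\E[\pi_a(z_a)]+H/M$ by Lemma~\ref{hide}, and $\E\sum_ay_a\le1+kH/M$.

If $j_b$ invites nobody, each $j_a$ with $a\le b$ wins with probability at most $y_a$, because the policy is invitation-depressed. Therefore
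\[
2^{b-1}/\rho\le1+\sum_{a\le b}2^ay_a.
\]
Dividing by $2^{b-1}$ and summing over $b$ gives $k/\rho\le2+4\sum_ay_a$. Taking expectations and letting $n\to\infty$ yields $\rho\ge k/6$.

\emph{Lower bound in (c).} An implementable invitation-promoted policy has zero diffusion losses, so it is implemented by $x^*=\beta\ge0$. It thus suffices to treat rewardless auctions, in which $\pi_i\ge u_i/v_i$.

We grow a tree rooted at $\sigma_0=s$ whose buyers have distinct powers of two as values. We maintain a partition of these buyers into blocks $B_1,\dots,B_J$, buyers $\sigma_b\in B_b$, and integers $0=a_1<\dots<a_{J+1}$, such that for each $b\le J$:
\begin{itemize}
\item[(i)] $B_b$ induces a tree whose root is a child of $\sigma_{b-1}$;
\item[(ii)] every value in $B_b$ has exponent at most $(a_b+a_{b+1})/2$;
\item[(iii)] $u_{\sigma_b}/v_{\sigma_b}\ge(a_{b+1}-a_b)/(32\rho)$ in the profile induced by $s$ and $B_1\cup\dots\cup B_b$.
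\end{itemize}
Start with $J=0$, and repeat the following step while $k:=a_{J+1}\le\log_2H-1$.

Attach to $\sigma_J$ a new buyer of value $2^k$, who forms a block $B_{J+1}$. By (ii), all other values are smaller. Since $W\ge2^k/\rho$ and $\sum_{m\le k}(k-m+1)2^m\le4\cdot2^k$, some buyer $\sigma$ of value $2^m$ wins with probability $\pi_\sigma\ge(k-m+1)/(4\rho)$. Let $B_b$ be her block. Then $k-m\ge(k-a_b)/2$. This follows from (ii) if $b\le J$, and both sides are zero if $b=J+1$.

Raise the value of $\sigma$ to $2^{k+1}$. By IC and IR her utility is now at least $(2^{k+1}-2^m)\pi_\sigma\ge2^k\pi_\sigma$, with $\pi_\sigma$ as before. Hence
\[
\frac{u_\sigma}{v_\sigma}\ge\frac{k-m+1}{8\rho}\ge\frac{2k+2-2a_b}{32\rho}.
\]
Merge $B_b,\dots,B_{J+1}$ into a new last block $B_b$, and set $J=b$, $\sigma_b=\sigma$ and $a_{b+1}=2k+2-a_b$. Then (i)--(iii) hold for this block, and the earlier blocks are untouched.

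Each step adds one buyer and increases the last integer by at least $2$. So the process ends after $O(\log H)$ steps, with $a_{J+1}>\log_2H-1$. In the final tree, each $\sigma_b$ with $b<J$ can produce the profile in (iii) by not inviting the root of $B_{b+1}$. By IC and $\pi_i\ge u_i/v_i$, every $\sigma_b$ therefore wins with probability at least $(a_{b+1}-a_b)/(32\rho)$. These probabilities sum to at most $1$, so $\rho\ge(\log_2H-1)/32$.
\end{proof}

\section{Conclusions}
Over a convex valuation domain, an allocation policy for a diffusion auction is implementable exactly when it is cyclically monotone and its diffusion losses are finite. The least reward is then the largest total loss along a chain of invitations. For one item, the best welfare ratio without a deficit is $(1+o(1))\ln H/\ln\ln H$, and attaining it requires a policy that is monotonic in invitations in neither direction.

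Several questions remain. Our lower bound uses long paths, and the optimal ratio for a fixed number of buyers is open. The ladder auction is truthful in expectation, and we do not know whether a lottery over deterministic IC auctions can match it. Finally, Theorem~\ref{impl}(c) applies to many items, where the welfare cost of budget balance is still to be determined.

\end{document}
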